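\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ra}{\rightarrow}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cO{\mathcal O}\def\cT{\mathcal T}
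\def\fA{\mathfrak A}\def\fX{\mathfrak X}
\def\GG{\mathbb G}\def\NN{\mathbb N}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}

\title[Matrix divisors and the motive of the stack of bundles]{On matrix divisors and the motive of the stack of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoskins and Pepin Lehalleur that the Voevodsky motive of the stack of vector bundles on a curve is a homotopy colimit of motives of Quot schemes, and is pure. We choose approximations of the stack whose union is exactly the ind-variety of matrix divisors, so that the formula becomes a cofinality statement and Harder--Narasimhan theory is not needed. Purity follows by splitting the transition maps with a top Chern class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

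\section{Introduction}

Fix a field $k$ and a smooth, projective and geometrically connected $k$-curve $C$, whose genus we denote by $g$. For $n\geq 1$ and $d\in\ZZ$, the vector bundles on $C$ of rank $n$ and degree $d$ form a smooth algebraic stack $\Bun_{n,d}$. This paper concerns its motive in Voevodsky's category $\DM(k,R)$, for a general coefficient ring $R$.

We first recall some history. The cohomology of moduli of bundles was studied by Harder and Narasimhan \cite{HN} through point counts, and by Atiyah and Bott \cite{AB} through gauge theory. Bifet, Ghione and Letizia \cite{BGL} then gave a geometric treatment based on the smooth projective varieties $\Div_{n,d}(D)$ of matrix divisors, which classify subsheaves of $\cO_C(D)^{\oplus n}$ of rank $n$ and degree $d$. Behrend and Dhillon \cite{BD} carried this method over to the Grothendieck ring of varieties. Finally, Hoskins and Pepin Lehalleur \cite{HPL} defined $M(\Bun_{n,d})\in\DM(k,R)$ as a colimit of motives of schemes which are large open subsets of vector bundles over quasi-compact opens of $\Bun_{n,d}$. A stack admitting such approximations is called exhaustive (\textit{cf.}\ Definition \ref{def exh}). Their main result \cite[Theorem 1.1]{HPL} is the following, in which we have made the purity statement slightly more precise.

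\begin{thm}\label{main}
The stack $\Bun_{n,d}$ is exhaustive, and for every effective divisor $D_0>0$ on $C$ there is an isomorphism in $\DM(k,R)$
\[ M(\Bun_{n,d})\simeq \hocolim_{l\in\NN} M(\Div_{n,d}(lD_0)). \]
The transition maps are split monomorphisms. Consequently $M(\Bun_{n,d})$ is a direct sum of effective Chow motives, and so belongs to the heart of the Chow weight structure.
\end{thm}

The only proof of the isomorphism that we know of is the one in \cite{HPL}; the later computation of $M(\Bun_{n,d})$ with rational coefficients \cite{HPL2} takes it as input. That proof rests on three codimension estimates, which involve the Harder--Narasimhan stratification and Clifford's theorem for vector bundles (\textit{cf.}\ $\S$\ref{sec compare}).

We replace them with the following observation. If $\phi:E\ra\cO_C(mD_0)^{\oplus n}$ is injective, then so is $f\phi:E\ra\cO_C(2mD_0)^{\oplus n}$ for every non-zero section $f$ of $\cO_C(mD_0)$. These multiples form a large linear space meeting the cone of non-injective maps only at the origin, so this cone has large codimension. We may therefore approximate $\Bun_{n,d}$ by allowing poles of order $2m$ on bundles which already embed with poles of order $m$. By quasi-compactness, each $\Div_{n,d}(lD_0)$ is contained in one of these approximations, and the isomorphism follows at once.

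For the splitting, we use that the diagonal of the Quot scheme is the zero scheme of a section of a tautological bundle. This is a well-known device, which we take from Ellingsrud and Str{\o}mme \cite{ES} and Beauville \cite{Beauville}; for symmetric powers of curves, see also \cite{BS}. The tautological bundle extends when the pole divisor grows, and its top Chern class is the required retraction.

For completeness we also deduce \cite[Theorem 1.2]{HPL}, using flags of subsheaves as in \cite{HPL2}.

\begin{thm}\label{main2}
If $R$ is a $\QQ$-algebra, then $M(\Bun_{n,d})$ belongs to the localising tensor subcategory of $\DM(k,R)$ generated by $M(C)$. In particular, it is an abelian motive.
\end{thm}

The paper is organised as follows. In $\S$\ref{sec motives}, we recall the definition of the motive of an exhaustive stack and check that it is independent of choices, so that no result of \cite{HPL} is assumed. Theorem \ref{main} is proved in $\S$\ref{sec bun}. In $\S$\ref{sec conseq}, we prove Theorem \ref{main2} and compare our argument with the original one.

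\medskip
\noindent\textbf{Notation and conventions.}
As in \cite{HPL}, the ring $R$ is commutative, and if $k$ has characteristic $p>0$, then either $p\in R^\times$, or $k$ is perfect and has resolution of singularities. We write $\Sm_k$ for the category of smooth separated $k$-schemes of finite type, and $A\{q\}$ for $A(q)[2q]$. Codimensions in stacks are measured on a smooth atlas.

If $k$ is imperfect, extension of scalars to its perfect closure is an equivalence on $\DM(-,R)$ by \cite[Proposition 8.1(d)]{CD15}. All our constructions commute with this extension, so we assume from now on that $k$ is perfect.

\section{Motives of smooth schemes and exhaustive stacks}\label{sec motives}

\subsection{Background on motives of schemes}

The motive $M(X)$ of $X\in\Sm_k$ is represented by an object $R_{\tr}(X)$ of the Grothendieck abelian category of Tate spectra of complexes of Nisnevich sheaves with transfers (\textit{cf.}\ \cite[$\S$11]{CD19}). We use the following standard facts.

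\begin{enumerate}[label={\upshape(M\arabic*)}]
\item\label{M1} The motives $N=M(Y)(a)[b]$, with $Y\in\Sm_k$ and $a,b\in\ZZ$, are compact generators of $\DM(k,R)$. For a sequence $X_0\ra X_1\ra\cdots$ in $\Sm_k$, the colimit of the $R_{\tr}(X_m)$ represents $\hocolim_m M(X_m)$, and by \cite[Lemma 2.8]{Neeman}
\[ \Hom(N,\hocolim_m M(X_m))=\colim_m\Hom(N,M(X_m)). \]
\item\label{M2} Homotopy invariance and the K\"unneth and projective bundle formulae hold. A smooth closed subscheme $Z\subset X$ of pure codimension $q$ gives a Gysin triangle $M(X-Z)\ra M(X)\ra M(Z)\{q\}\stackrel{+}{\ra}$. See \cite[Lectures 14 and 15]{MVW}.
\item\label{M3} For $Y,Z\in\Sm_k$ and $q\geq0$, we have
\[ \Hom(M(Y),M(Z)(q)[q+i])=0\quad\text{for } i>\dim Y. \]
Indeed, by cancellation \cite{Voe10} and \cite[Lecture 14]{MVW}, this group is the $i$th Zariski hypercohomology group of $Y$ with values in the Suslin complex of $R_{\tr}(Z_+\wedge\GG_m^{\wedge q})$, which is concentrated in degrees $\leq0$.
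\item\label{M4} If $X$ and $X'$ are smooth and projective and $X$ has pure dimension $r$, each class in $\CH^r(X'\times X)$ defines a morphism $M(X')\ra M(X)$. This assignment is additive, respects composition of correspondences, and sends the graph of a morphism $f$ to $M(f)$. See \cite[Proposition 2.1.4]{Voe00} and \cite[Lecture 20]{MVW}.
\end{enumerate}

\subsection{Exhaustive stacks}

The next definition is \cite[Definitions 2.15 and 2.17]{HPL}. It extends constructions of Totaro \cite{Totaro} and Morel and Voevodsky \cite{MV} for quotient stacks, and agrees with an intrinsic definition by \cite[Proposition 6.4]{CDH}.

\begin{defn}\label{def exh}
An \emph{exhaustive sequence} on a smooth algebraic stack $\fX$ consists of quasi-compact open substacks $\fX_0\subset\fX_1\subset\cdots$ covering $\fX$, vector bundles $V_m\ra\fX_m$, injective bundle maps $V_m\ra V_{m+1}|_{\fX_m}$ and open substacks $U_m\subset V_m$, such that
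\begin{enumerate}[label={\upshape(\roman*)}]
\item the codimension of $V_m-U_m$ in $V_m$ tends to infinity,
\item each $U_m$ is a separated scheme of finite type over $k$, and
\item the map $V_m\ra V_{m+1}$ sends $U_m$ into $U_{m+1}$.
\end{enumerate}
If there is such a sequence, $\fX$ is \emph{exhaustive} and its motive is $M(\fX):=\colim_m R_{\tr}(U_m)$.
\end{defn}

The independence of the chosen sequence is \cite[Lemma 2.20]{HPL}. Here is a short version of the usual double fibration argument for it.

\begin{prop}\label{prop indep}
Any two exhaustive sequences on $\fX$ define canonically isomorphic motives.
\end{prop}

\begin{proof}
Fix a generator $N=M(Y)(a)[b]$ and put $h(X):=\Hom(N,M(X))$. Let $V$ be a vector bundle over $X\in\Sm_k$, and let $U\subset V$ be an open subset whose complement has codimension greater than $\dim Y+|a|+|b|+1$. We claim that $h(U)\ra h(X)$ is bijective. As $k$ is perfect, $V$ is obtained from $U$ by successively adding smooth connected strata $Z$, each of some codimension $q$ exceeding this bound. For $\epsilon\in\{0,1\}$, we have
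\[ \Hom(N,M(Z)\{q\}[-\epsilon])=\Hom(M(Y),M(Z)(q-a)[2q-b-\epsilon])=0 \]
by \ref{M3}, because $q\geq a$ and $q+a-b-\epsilon>\dim Y$. The Gysin triangles thus give $h(U)\simeq h(V)$, and the claim follows by homotopy invariance.

Now let $(\fX_m,V_m,U_m)$ and $(\fX'_m,V'_m,U'_m)$ be exhaustive sequences. The stack $U_{i,j}:=U_i\times_{\fX}U'_j$ is open in the vector bundle $U_i\times_{\fX}V'_j$ over an open subscheme of $U_i$, so it lies in $\Sm_k$. Fix $i$. For large $j$, this open subscheme is all of $U_i$ by quasi-compactness. Since $U_i\ra\fX$ is smooth, the codimension of the complement of $U_{i,j}$ in the bundle is at least that of $V'_j-U'_j$ in $V'_j$. By the claim, $h(U_{i,j})\ra h(U_i)$ is bijective for large $j$, and therefore
\[ \colim_m h(U_{m,m})=\colim_i\colim_j h(U_{i,j})=\colim_i h(U_i). \]
By \ref{M1}, the projection $\colim_m R_{\tr}(U_{m,m})\ra\colim_m R_{\tr}(U_m)$ is an isomorphism in $\DM(k,R)$. By symmetry, so is the projection to $\colim_m R_{\tr}(U'_m)$.
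\end{proof}

\section{The motive of the stack of bundles}\label{sec bun}

\subsection{Approximation by matrix divisors}

Fix an effective divisor $D_0>0$. For $l\in\NN$, we abbreviate
\[ F_l:=\cO_C(lD_0)^{\oplus n},\qquad \Div_l:=\Div_{n,d}(lD_0),\qquad e_l:=nl\deg D_0-d. \]
Thus $\Div_l$ is the projective Quot scheme of torsion quotients of $F_l$ of length $e_l$; it is empty if $e_l<0$. At a point $0\ra E\ra F_l\ra T\ra0$, the obstruction space $\Ext^1(E,T)$ is zero and the tangent space $\Hom(E,T)$ has dimension $ne_l$. Hence $\Div_l$ is smooth of pure dimension $ne_l$ (\textit{cf.}\ \cite[Proposition 2.2.8]{HL}).

Equivalently, $\Div_l$ classifies families of bundles $E$ in $\Bun_{n,d}$ with a fibrewise injective homomorphism $E\ra F_l$. The inclusions $F_l\subset F_{l+1}$ induce closed immersions $i_l:\Div_l\ra\Div_{l+1}$ over $\Bun_{n,d}$.

The following lemma is the only estimate we need. It plays the role of \cite[Lemma 8.2]{BGL} and \cite[Lemma 3.3]{HPL}.

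\begin{lemma}\label{lemma cone}
Let $E$ be a rank $n$ vector bundle on $C_K$, for an algebraically closed field $K\supset k$, and suppose that there is an injection $\phi:E\ra F_m$. Then the closed subset $W\subset\Hom(E,F_{2m})$ of non-injective homomorphisms has codimension at least $m\deg D_0+1-g$.
\end{lemma}

\begin{proof}
Consider the linear subspace
\[ \Lambda:=\{f\phi : f\in H^0(C_K,\cO(mD_0))\}\subset\Hom(E,F_{2m}). \]
As $f\phi$ is injective for $f\neq0$, we have $\Lambda\cap W=\{0\}$, and $\dim\Lambda\geq m\deg D_0+1-g$ by Riemann--Roch. Since $W$ is a closed cone, each of its irreducible components contains $0$, and so meets $\Lambda$ in exactly one point. The affine dimension theorem \cite[Proposition I.7.1]{Hartshorne} now gives $\dim W+\dim\Lambda\leq\dim\Hom(E,F_{2m})$.
\end{proof}

\begin{thm}\label{thm colim}
The stack $\Bun_{n,d}$ is exhaustive, and $M(\Bun_{n,d})\simeq\hocolim_l M(\Div_l)$.
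\end{thm}

\begin{proof}
Let $\fA_m\subset\Bun_{n,d}$ be the open substack on which $H^1(E^\vee(mD_0))=0$. On $\fA_m$, we also have $H^1(E^\vee(lD_0))=0$ for all $l\geq m$. By cohomology and base change, the pairs $(E,\phi:E\ra F_l)$ with $E$ in $\fA_m$ then form a vector bundle $H_{m,l}\ra\fA_m$. The injective homomorphisms form the open substack $\{\det\phi\neq0\}$ of $H_{m,l}$, and this is the preimage of $\fA_m$ in $\Div_l$.

Let $\fX_m\subset\fA_m$ be the image of the injective locus of $H_{m,m}$. It is open, as the projection of a vector bundle is open, and it is quasi-compact, as $\Div_m$ is noetherian. Its geometric points are the bundles in $\fA_m$ which embed in $F_m$, so $\fX_m\subset\fX_{m+1}$. Every bundle $E$ lies in some $\fX_m$: for large $m$, the bundle $E^\vee(mD_0)$ is globally generated with vanishing $H^1$, and $n$ sections which form a basis at the generic point define an injection $E\ra F_m$.

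Let $V_m:=H_{m,2m}|_{\fX_m}$, with transition maps induced by $F_{2m}\subset F_{2m+2}$, and let $U_m\subset V_m$ be the injective locus. Then
\[ U_m=\Div_{2m}\times_{\Bun_{n,d}}\fX_m \]
is an open subscheme of $\Div_{2m}$, and it maps into $U_{m+1}$. By Lemma \ref{lemma cone}, the complement $V_m-U_m$ has codimension at least $m\deg D_0+1-g$ in every fibre, and hence in $V_m$. So $(\fX_m,V_m,U_m)$ is an exhaustive sequence.

Both $(U_m)_m$ and $(\Div_l)_l$ are increasing sequences of subschemes of the ind-variety $\bigcup_l\Div_l$, and $U_m\subset\Div_{2m}$. Conversely, $\Div_l$ is quasi-compact, so its image in $\Bun_{n,d}$ lies in $\fX_m$ for some $m\geq l$, and then $\Div_l\subset U_m$. The two sequences are thus cofinal in each other, and
\[ M(\Bun_{n,d})=\colim_m R_{\tr}(U_m)=\colim_l R_{\tr}(\Div_l)\simeq\hocolim_l M(\Div_l).\qedhere \]
\end{proof}

\subsection{The transition maps and purity}

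\begin{prop}\label{prop split}
The morphism $M(i_l):M(\Div_l)\ra M(\Div_{l+1})$ has a retraction.
\end{prop}

\begin{proof}
Write $X=\Div_l$, $X'=\Div_{l+1}$ and $r=ne_l$; we may assume that $X$ is non-empty. Let $0\ra\cE\ra F_l\ra\cT\ra0$ be the universal sequence on $X\times C$, and let $\cE'$ be the universal subsheaf on $X'\times C$, so that $(i_l\times\id_C)^*\cE'\simeq\cE$. Using the projections from $X'\times X\times C$, define
\[ \cG':=p_{12*}\big(p_{13}^*\cE'^\vee\otimes p_{23}^*\cT\big). \]
The sheaf in brackets is flat over $X'\times X$, with fibres of finite length $r$. Hence $\cG'$ is a vector bundle of rank $r$, and its formation commutes with base change. In particular, $\cG:=(i_l\times\id_X)^*\cG'$ is the bundle on $X\times X$ with fibre $\Hom(\cE_x,\cT_y)$ at $(x,y)$.

The compositions $\cE_x\ra F_l\ra\cT_y$ define a section of $\cG$. It vanishes on an $S$-valued point $(x,y)$ if and only if $F_l\ra\cT_y$ factors through $F_l\ra\cT_x$. In that case the surjection $\cT_x\ra\cT_y$ is an isomorphism, as both sheaves are $S$-flat with fibres of length $e_l$, and so $x=y$. The zero scheme of the section is therefore the diagonal $\Delta_X$. This has codimension $r$ in the smooth scheme $X\times X$, so $c_r(\cG)=[\Delta_X]$ by \cite[Proposition 14.1]{Fulton}.

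By \ref{M4}, the class $c_r(\cG')\in\CH^r(X'\times X)$ defines a morphism $\rho:M(X')\ra M(X)$. By \cite[Proposition 16.1.1]{Fulton}, the composition $\rho\circ M(i_l)$ is defined by the class
\[ (i_l\times\id_X)^*c_r(\cG')=c_r(\cG)=[\Delta_X], \]
so it is the identity.
\end{proof}

Let us recall the Chow weight structure on $\DM(k,R)$ (\textit{cf.}\ \cite{Bondarko,BoSo}). A motive $A$ has weights $\geq0$ if $\Hom(M(X)\{q\},A[i])=0$ for all smooth projective $X$, all $q\in\ZZ$ and all $i>0$. A motive $B$ has weights $\leq0$ if $\Hom(B,A[1])=0$ for all such $A$. The heart consists of the motives satisfying both conditions, which are called pure. It contains the motives of smooth projective varieties. It is stable under direct summands and, as the $M(X)\{q\}$ are compact, under arbitrary direct sums.

\begin{cor}\label{cor pure}
We have $M(\Bun_{n,d})\simeq\bigoplus_{l\in\NN}P_l$, where $P_l$ is a direct summand of $M(\Div_l)$. In particular, $M(\Bun_{n,d})$ is pure.
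\end{cor}

\begin{proof}
Put $P_0:=M(\Div_0)$ and, by Proposition \ref{prop split}, write $M(\Div_l)\simeq M(\Div_{l-1})\oplus P_l$ for $l\geq1$. The system $(M(\Div_l))_l$ becomes the system of partial sums $P_0\oplus\cdots\oplus P_l$, whose homotopy colimit is $\bigoplus_l P_l$. We conclude by Theorem \ref{thm colim}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Consequences and comparison with the original proof}\label{sec conseq}

\subsection{Rational coefficients}

The flag schemes used below come from \cite[$\S$3]{HPL2}, where they are traced back to work of Laumon and Heinloth.

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $l$ with $e:=e_l\geq0$. Let $Y_j$ be the scheme of chains $F_l=E_0\supset\cdots\supset E_j$ whose successive quotients have length one. Then $Y_0=\Spec k$, and $Y_{j+1}$ is the $\PP^{n-1}$-bundle over $Y_j\times C$ of rank one quotients of the universal bundle $E_j$. So $Y_e$ is smooth, projective and connected of dimension $ne$, and \ref{M2} gives
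\[ M(Y_e)\simeq\big(M(C)\otimes M(\PP^{n-1})\big)^{\otimes e}. \]
The morphism $f:Y_e\ra\Div_l$ given by $E_e$ is surjective, since torsion sheaves have composition series. It is thus generically finite, and the transpose of its graph, divided by $\deg f$, is a section of $M(f)$. Hence $M(\Div_l)$ is a direct summand of $M(Y_e)$.

As $\QQ\subset R$, we have $M(C)\simeq R\oplus M_1\oplus R\{1\}$, where $M_1$ is a direct summand of $M(\Jac(C))$ (\textit{cf.}\ \cite[$\S$3]{Scholl}). So $M(\PP^{n-1})$, $M(Y_e)$ and $M(\Div_l)$ lie in the localising tensor subcategory generated by $M(C)$, and by Theorem \ref{thm colim} so does $M(\Bun_{n,d})$. Finally, $R\{1\}$ is a direct summand of the motive of an elliptic curve, and products of abelian varieties are abelian varieties. This subcategory is therefore contained in the localising subcategory generated by motives of abelian varieties.
\end{proof}

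\subsection{Comparison with the original proof}\label{sec compare}

In \cite{HPL}, homomorphisms to $F_l$ are considered over the substack of bundles whose maximal slope is at most $\mu_l=l\deg D_0-2g+1-1/n^2$. One must then
\begin{enumerate}[label={\upshape(\roman*)}]
\item bound the codimension of the non-injective homomorphisms from $E$, with an error term $nh^1(E^\vee)$ \cite[Lemma 3.3]{HPL};
\item absorb this error into the codimension of the Harder--Narasimhan stratum of $E$, using Clifford's theorem for vector bundles \cite[Lemma 3.4]{HPL};
\item bound the codimension in $\Div_l$ of the bundles with maximal slope greater than $\mu_l$, using \cite[Proposition 5.2]{BGL}, and apply a vanishing theorem for homotopy colimits \cite[Theorem 3.5]{HPL}.
\end{enumerate}
Letting the pole order grow faster than the filtration turns (i) into Lemma \ref{lemma cone} and removes (ii), while cofinality removes (iii). Behind this is the principle that the space of generic trivialisations of a bundle is contractible, which is familiar from the work of Gaitsgory \cite{Gaitsgory}; we use none of his results. The estimates in \cite{HPL} have independent value, as they measure how well a single $\Div_l$ approximates $\Bun_{n,d}$.

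\begin{rmk}
In \cite[Corollary 3.6]{HPL}, purity is inferred directly from the homotopy colimit formula. Some information on the transition maps, such as Proposition \ref{prop split}, is needed at this step, because a homotopy colimit of pure motives need not be pure. For example, take $k=\QQ$ and $R=\ZZ$, and let $B$ be the homotopy colimit of $\ZZ\{0\}\stackrel{2}{\ra}\ZZ\{0\}\stackrel{2}{\ra}\cdots$. If $B$ were pure, the boundary map $B\ra\bigoplus_{\NN}\ZZ\{0\}[1]$ of its defining triangle would vanish. Then $\Hom(\ZZ\{0\},B)=\ZZ[\tfrac12]$ would be a direct summand of a free abelian group, which is false.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{Beauville} A.~Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995, 37--40.

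\bibitem{BD} K.~Behrend and A.~Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. \textbf{212} (2007), 617--644.

\bibitem{BGL} E.~Bifet, F.~Ghione and M.~Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. \textbf{299} (1994), 641--672.

\bibitem{BS} I.~Biswas and S.~K. Singh, \emph{Diagonal property of the symmetric product of a smooth curve}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 445--448.

\bibitem{Bondarko} M.~V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem{BoSo} M.~V. Bondarko and V.~A. Sosnilo, \emph{On purely generated $\alpha$-smashing weight structures and weight-exact localizations}, J. Algebra \textbf{535} (2019), 407--455.

\bibitem{CDH} U.~Choudhury, N.~Deshmukh and A.~Hogadi, \emph{The Nisnevich motive of an algebraic stack}, arXiv:2012.13304.

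\bibitem{CD15} D.-C. Cisinski and F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra vol.\ Merkurjev (2015), 145--194.

\bibitem{CD19} D.-C. Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{ES} G.~Ellingsrud and S.~A. Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. \textbf{441} (1993), 33--44.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{Gaitsgory} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. \textbf{191} (2013), 91--196.

\bibitem{HN} G.~Harder and M.~S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{HPL} V.~Hoskins and S.~Pepin Lehalleur, \emph{On the Voevodsky motive of the moduli stack of vector bundles on a curve}, arXiv:1711.11072. All references are to the preprint.

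\bibitem{HPL2} V.~Hoskins and S.~Pepin Lehalleur, \emph{A formula for the Voevodsky motive of the moduli stack of vector bundles on a curve}, Geom. Topol. \textbf{25} (2021), 3555--3589.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge Univ. Press, 2010.

\bibitem{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{Neeman} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem{Scholl} A.~J. Scholl, \emph{Classical motives}, Motives (Seattle, 1991), Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 163--187.

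\bibitem{Totaro} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. \textbf{20} (2016), 2079--2133.

\bibitem{Voe00} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 188--238.

\bibitem{Voe10} V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra vol.\ Suslin (2010), 671--685.

\end{thebibliography}

\end{document}
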